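\documentclass[12pt,a4paper]{article}
\usepackage[top=2.2cm,bottom=2.5cm,left=2.2cm,right=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Dr}{\mathrm{Dress}}
\newcommand{\dress}{\mathrm{dress}}
\newcommand{\wc}{\stackrel{\wedge}{,}}

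\begin{document}

\begin{center}
{\Large\bf The phase space of the Poisson-Lie spin Sutherland models\\[4pt]
from the Iwasawa decomposition}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\medskip
\begin{abstract}
We give a short proof of Feh\'er's theorem on the reduction of the Heisenberg double of a compact
simple Lie group $G$ along a dressing orbit. The theorem identifies a dense open part of the reduced
phase space with the product of the cotangent bundle of a Weyl alcove and the torus reduction of the orbit.
We write the regular part of the double as the product of the alcove and the homogeneous space $G^\C/\T$,
on which the Poisson-Lie gauge action is simply left translation.
The quotient is then read off from the Iwasawa decomposition, and the constraint is solved by an
open orbit argument. We also prove the density assertion, which was originally stated without proof.
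\end{abstract}

{\linespread{0.8}\tableofcontents}

\section{Introduction}

Since the work of Kazhdan, Kostant and Sternberg \cite{KKS}, the trigonometric Sutherland model and its
spin extensions have been understood as reductions of the cotangent bundle of a compact Lie group $G$ by conjugations.
In the Poisson-Lie version of this construction the cotangent bundle is replaced by the Heisenberg double
\cite{AM,STS}, and conjugation by the quasi-adjoint action of Klim\v c\'\i k \cite{Kli}.
Feh\'er and Klim\v c\'\i k \cite{FK} obtained the trigonometric Ruijsenaars--Schneider model in this way.
Feh\'er \cite{F1} then treated every simply connected compact simple group and every dressing orbit $\cO_B$.
The main theorem of that paper, Theorem 4.3, states that the regular part of the reduced phase space
is open and dense, and is the stratified symplectic space
\begin{equation}
T^*\T^o\times\cO_B^\red .
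\end{equation}
Here $\T^o$ is an open Weyl alcove in a maximal torus $\T$, and $\cO_B^\red$ is the reduction of $\cO_B$ by $\T$.

The proof in \cite{F1} starts from a formula for the gauge action that involves two point dependent Iwasawa
factors, and whose verification is left to the reader. With this formula one reaches a gauge slice and determines
the residual gauge group. The constraint is then solved by the Baker--Campbell--Hausdorff formula and a
recursion on the height of the roots. Later treatments \cite{F2,F3,F4} use a conjugation
action that has the same orbits as the quasi-adjoint action. In \cite{F4}, the reduced Poisson bracket is first
expressed through a dynamical $r$-matrix and then brought to product form by a change of variables.

The purpose of this paper is to give a simpler proof. We represent a point of the double by a pair
$(h,g)\in G^\C\times G$, in such a way that the gauge action itself is $h\mapsto\eta h$ and the constraint says that
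$hg^{-1}h^{-1}$ lies in a fixed double coset of $G$. No group law or equivariance property is then left to be checked.
The regular part of the double becomes $\T^o\times G^\C/\T$, and its quotient by $G$ is visible from $G^\C=GB$.

Several ingredients are known. The element $hgh^{-1}$ is the product $b_Lg_Rb_L^{-1}$ of Iwasawa factors,
which occurs in the study of the dual integrable system (see \cite{F3,FF}). We claim no novelty for this element or for
its covariance. Lemma \ref{lem:unip} is a version of a classical lemma of Harish-Chandra (cf.~\cite[Ch.~I, \S5]{He}),
and we prove it by the open orbit argument familiar from Lang's theorem \cite{La}.
The final coordinates, and the short evaluation of the symplectic form in them, are those of \cite{F1}.
Our contribution is the use of the coordinates $(h,g)$ to carry out the reduction, together with a proof of density.

Density needs an argument, because a dense open subset of the unreduced phase space need not meet the
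constraint surface densely. Ours ends with a convexity argument of the kind used by Kempf and Ness \cite{KN}.
For cotangent bundles, density results for differently defined regular sets can be found in \cite{HL,MZ}.

Section 2 contains the definitions and the standard facts that we use. The coordinates $(h,g)$ are introduced in
Section 3, and the theorem is stated and proved in Section 4. Section 5 compares the proofs.
No result of \cite{F1} or of its sequels is used.

\section{The Heisenberg double and the reduction problem}

We keep the notation of \cite{F1}. Let $G^\C$ be a connected, simply connected complex simple Lie group,
viewed as a real group, with compact form $G$, maximal torus $\T<G$ and Iwasawa subgroup $B=B_0B_+$.
The corresponding Lie algebras are $\cG^\C=\cG+\cB$, $\cT$ and $\cB=\cB_0+\cB_+$, where $\cB_0=\ri\cT$ and $\cB_+$ is
the sum of the positive root spaces. We realize $G^\C$ as a complex matrix group in which $G$ consists of unitary matrices.
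With the normalized Killing form $\langle\ ,\ \rangle$, put $(X,Y):=\mathrm{Im}\langle X,Y\rangle$.
Then $\cG$ and $\cB$ are isotropic, and $(\cT,\cB_+)=0$.

An element of $G$ is regular if its centralizer in $\cG$ is the Lie algebra of a maximal torus.
Let $\T^o$ be a connected component of $\T\cap G^\reg$. Its elements are written as $Q=e^{\ri q}$, with $q$ in an open alcove
in $\cB_0$, and they satisfy $e^{\ri\alpha(q)}\neq1$ for every root $\alpha$.
We identify $T^*\T^o$ with $\T^o\times\cB_0=\{(Q,p)\}$, the canonical form being $\langle dp\wc dq\rangle$.
We need two textbook facts \cite{DK,Kn}.
\begin{itemize}
\item[(I)] The multiplication maps $B\times G\to G^\C$, $G\times B\to G^\C$ and $B_+\times B_0\to B$ are diffeomorphisms,
and so are the exponential maps of $B_0$ and $B_+$.
\item[(W)] The map $G/\T\times\T^o\to G^\reg$, $(u\T,Q)\mapsto uQu^{-1}$, is a diffeomorphism.
\end{itemize}

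For $\eta\in G$ and $b\in B$, the factorization
\begin{equation}\label{dress}
\eta b=\Dr_\eta(b)\,\eta^b,\qquad \Dr_\eta(b)\in B,\quad \eta^b\in G,
\end{equation}
defines the dressing action, that is, the natural action of $G$ on $G^\C/G\simeq B$.
We denote its generators by $\dress_X$, $X\in\cG$. The derivative of $\eta^b$ along $\eta=e^{tX}$ at $t=0$ is
$X^b:=(b^{-1}Xb)_\cG$, the projection being taken along $\cB$.
Fix a dressing orbit $\cO_B$ and a point $S_*\in\cO_B$. By \eqref{dress},
\begin{equation}\label{coset}
\cO_B=B\cap\cD,\qquad\text{where}\quad \cD:=GS_*G .
\end{equation}

For a group valued function $x$, write $\theta_x:=dx\,x^{-1}$. The Heisenberg double is $G^\C$ with the symplectic form \cite{AM}
\begin{equation}\label{Omega}
\Omega_+=\tfrac12(\theta_{b_L}\wc\theta_{g_L})+\tfrac12(\theta_{b_R}\wc\theta_{g_R}),
\qquad K=b_Lg_R^{-1}=g_Lb_R^{-1},
\end{equation}
where $b_L,b_R\in B$ and $g_L,g_R\in G$ are the Iwasawa factors of $K\in G^\C$.
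Left translations, right translations and dressing have the standard moment maps $b_L$, $b_R$ and $S\in\cO_B$ \cite{Lu,STS}:
\begin{equation}\label{moments}
\Omega_+(\,\cdot\,,XK)=(X,\theta_{b_L}),\quad
\Omega_+(\,\cdot\,,-KX)=(X,\theta_{b_R}),\quad
\Omega_{\cO_B}(\,\cdot\,,\dress_X)=(X,\theta_S)
\end{equation}
for all $X\in\cG$. The last equation defines the symplectic form of the orbit.\footnote{The first two can be checked
directly from \eqref{Omega}. Put $Y=b_LX^{b_L}b_L^{-1}$. On the vector $XK$, the forms
$\theta_{b_L},\theta_{g_L},\theta_{b_R},\theta_{g_R}$ take the values $X-Y$, $X$, $0$, $-K^{-1}YK$.
Since $\theta_{g_L}-\Ad_K\theta_{b_R}=\theta_K=\theta_{b_L}-\Ad_K\theta_{g_R}$, we get
$2\Omega_+(\,\cdot\,,XK)=(X,\theta_{b_L})+(Y,\theta_{b_L}-\Ad_K\theta_{g_R})$.
The last term equals $(X,\theta_{b_L})$, because $X-Y\in\cB$ and $K^{-1}YK\in\cG$.
The second equation follows since $K\mapsto K^{-1}$ exchanges $L$ and $R$ and thus preserves $\Omega_+$.}

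The unreduced phase space, its symplectic form and its moment map are
\begin{equation}
\cM=G^\C\times\cO_B=\{(K,S)\},\qquad \Omega=\Omega_++\Omega_{\cO_B},\qquad \Lambda=b_Lb_RS .
\end{equation}
The infinitesimal gauge transformations are defined by $\Omega(\,\cdot\,,X_\cM)=(X,\theta_\Lambda)$. As
$\theta_\Lambda=\theta_{b_L}+\Ad_{b_L}\theta_{b_R}+\Ad_{b_Lb_R}\theta_S$, equation \eqref{moments} gives
\begin{equation}\label{XM}
X_\cM=\bigl(XK-KX^{b_L},\ \dress_{X^{b_Lb_R}}(S)\bigr).
\end{equation}
Lemma \ref{lem:left} below integrates these vector fields to an action of $G$. The spaces to be described are
\begin{equation}
\cM_\red=\Lambda^{-1}(e)/G,\qquad
\cM_\red^\reg=\{(K,S)\in\Lambda^{-1}(e)\mid g_R\in G^\reg\}/G .
\end{equation}
The torus $\T$ dresses by conjugation. By \eqref{moments}, it has an ordinary moment map on $\cO_B$, namely the logarithm of the
$B_0$-factor of $S$. The reduced dressing orbit is therefore
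\begin{equation}
\cO_B^\red=(\cO_B\cap B_+)/\T .
\end{equation}

These quotients may be singular, and we use the customary definitions \cite{SL}.
A function on a quotient is smooth if its pull-back to the level set extends locally to a smooth function on the ambient manifold.
The strata are the connected components of the orbit type subsets. The reduced form on a stratum is
the one whose pull-back is the restriction of the ambient form.
By \cite{SL}, each connected component $\Sigma$ of a subset of $\cO_B\cap B_+$ with fixed $\T$-stabilizer is a
submanifold, and $\Sigma/\T$ is a manifold on which $\Omega_{\cO_B}$ induces a symplectic form $\Omega_{\cO_B}^\red$.
Singular reduction theory is used only for this torus action.

\section{The gauge action as left translation}

Given $(h,g)\in G^\C\times G$, factorize $h=bu$ with $b\in B$ and $u\in G$, and define
\begin{equation}\label{Khg}
K(h,g):=hg^{-1}u^{-1}.
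\end{equation}
This is the point of the double with $b_L=b$ and $g_R=ugu^{-1}$, so every point is of this form.
From the two factorizations of $K$ in \eqref{Omega} we obtain the basic identity
\begin{equation}\label{key}
hgh^{-1}=b_Lg_Rb_L^{-1}=b_LK^{-1}=b_Lb_R\,g_L^{-1}.
\end{equation}

\begin{lemma}\label{lem:left}
The vector fields $X_\cM$ generate an action of $G$ on $\cM$, under which $\eta\in G$ sends
\begin{equation}\label{action}
K(h,g)\mapsto K(\eta h,g),\qquad \Lambda\mapsto\Dr_\eta(\Lambda).
\end{equation}
The projection $(K,S)\mapsto K$ identifies $\Lambda^{-1}(e)$ with the set of those $K(h,g)$ for which
\begin{equation}\label{constraint}
hg^{-1}h^{-1}\in\cD .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{dress}, $K(\eta h,g)=\eta K(\eta^{b_L})^{-1}$, which depends only on $\eta$ and $K$.
Since $K$ and $\Lambda=b_Lb_RS$ are coordinates on $G^\C\times B=\{(K,S)\}$, formula \eqref{action} defines a smooth action on this space.
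By \eqref{key}, $m:=b_Lb_R$ represents the coset $hgh^{-1}G$, so it is sent to $\Dr_\eta(m)$.
Now $\Dr_\eta(mS)=\Dr_\eta(m)\Dr_{\eta^m}(S)$ shows that $S$ is sent to $\Dr_{\eta^m}(S)$.
Hence $\cM$ is preserved, and the generators are \eqref{XM}.

The equation $\Lambda=e$ means $S=m^{-1}$, and it can be satisfied exactly when $m^{-1}\in\cO_B$.
As $hg^{-1}h^{-1}=g_Lm^{-1}$, this is equivalent to \eqref{constraint} by \eqref{coset}.
\end{proof}

\begin{remark}
The map $K(h,g)\mapsto(hgh^{-1},hG)$ identifies the double with the set of pairs formed by an element of $G^\C$
and one of its fixed points in the symmetric space $G^\C/G$. The gauge group acts on such pairs in the obvious way.
For $\mathrm{SL}(n,\C)$, the constraint prescribes the singular values of the first member of the pair.
This picture motivates \eqref{Khg}, but is not needed below.
\end{remark}

\section{The reduced phase space}

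The only equation that we shall have to solve is covered by the following lemma.

\begin{lemma}\label{lem:unip}
The map $(Q,n)\mapsto(Q,\,QnQ^{-1}n^{-1})$ is a diffeomorphism of $\T^o\times B_+$ onto itself.
It commutes with conjugation by $\T$.
\end{lemma}

\begin{proof}
Fix $Q$ and let $B_+$ act on the coset $Q^{-1}B_+$ by conjugation. At a point $A$ of the coset, the infinitesimal action is
$\id-\Ad_A:\cB_+\to\cB_+$. In a basis of root vectors this operator is triangular, with diagonal entries
$1-e^{-\ri\alpha(q)}\neq0$. Thus all orbits are open and all stabilizers are discrete.
The coset is connected, so the orbit map $n\mapsto nQ^{-1}n^{-1}$ is a covering of it.
The coset is also simply connected, so this map is a diffeomorphism.
The inverse function theorem gives smoothness of the inverse jointly with $Q$, and the equivariance is clear.
\end{proof}

We can now prove Theorem 4.3 of \cite{F1}.

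\begin{theorem}\label{thm:main}
For every dressing orbit $\cO_B$, the subset $\cM_\red^\reg$ is open and dense in $\cM_\red$.
It is isomorphic, as a stratified symplectic space, to $T^*\T^o\times\cO_B^\red$ equipped with
\begin{equation}\label{Omred}
\Omega_\red=\langle dp\wc dq\rangle+\Omega_{\cO_B}^\red .
\end{equation}
\end{theorem}

Openness is clear, since the condition $g_R\in G^\reg$ is open and gauge invariant.
We prove the other assertions in the next two subsections.

\subsection{The isomorphism}

\noindent\emph{The quotient.}
Writing $h=bu$ identifies $G^\C/\T$ with $B\times G/\T$. Hence, by (W),
\begin{equation}\label{homog}
\T^o\times G^\C/\T\to\{K\mid g_R\in G^\reg\},\qquad (Q,h\T)\mapsto K(h,Q),
\end{equation}
is a diffeomorphism. By Lemma \ref{lem:left}, the gauge group acts by left translations on $G^\C/\T$.
We now use the Iwasawa decomposition in the opposite order,
\begin{equation}\label{opposite}
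h=\eta\,n\,e^{-p},\qquad \eta\in G,\quad n\in B_+,\quad p\in\cB_0 .
\end{equation}
It gives $G^\C/\T\simeq\cB_0\times(G\times_\T B_+)$, where $(\eta,n)\sim(\eta t,t^{-1}nt)$ for $t\in\T$.
By Lemma \ref{lem:unip}, we may replace the coordinate $n$ by $S_+:=QnQ^{-1}n^{-1}$. Then
\begin{equation}\label{schur}
hQ^{-1}h^{-1}=\eta\,Q^{-1}S_+\,\eta^{-1},
\end{equation}
so the constraint \eqref{constraint} says just that $S_+\in\cO_B$. Therefore
\begin{equation}\label{level}
\Lambda^{-1}(e)\cap\{g_R\in G^\reg\}\ \simeq\ \T^o\times\cB_0\times\bigl(G\times_\T(\cO_B\cap B_+)\bigr),
\end{equation}
with $G$ acting by left multiplication on $\eta$. Dividing by $G$ yields
$\cM_\red^\reg\simeq T^*\T^o\times\cO_B^\red$.

Both directions of \eqref{level} are restrictions of smooth maps, so the smooth functions on the two quotients correspond.
The strata correspond as well. Indeed, the stabilizer of a point of \eqref{level} is conjugate to the stabilizer of $S_+$ in $\T$.
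The latter can only shrink when $S_+$ is moved slightly, and a compact Lie group is not isomorphic to a proper closed subgroup of itself.
So the components of the orbit type subsets of \eqref{level} are the manifolds
$\T^o\times\cB_0\times(G\times_\T\Sigma)$, with $\Sigma$ as in Section 2.

\medskip
\noindent\emph{The symplectic form.}
On each of these manifolds $\Lambda$ is constant, so the restriction of $\Omega$ is annihilated by every $X_\cM$.
Being closed, it descends to the stratum, and it can be computed on the submanifold $\eta=e$.
There $K=ne^{-p}Q^{-1}$, and hence
\begin{equation}\label{slice}
g_R=g_L^{-1}=Q,\qquad b_L=ne^{-p},\qquad b_R=e^{p}\,Qn^{-1}Q^{-1},\qquad S=(b_Lb_R)^{-1}=S_+ .
\end{equation}
Thus $\theta_{g_R}=-\theta_{g_L}=\ri\,dq$, while $\theta_{b_R}\equiv-\theta_{b_L}\equiv dp$ modulo $\cB_+$.
Since $(\cT,\cB_+)=0$, each of the two terms in \eqref{Omega} equals $\frac12\langle dp\wc dq\rangle$.
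Consequently, $\Omega$ restricts to $\langle dp\wc dq\rangle+\Omega_{\cO_B}|_\Sigma$, which proves \eqref{Omred}.

\subsection{Density}

Let $\cN\subset G^\C\times G$ be the set of solutions of \eqref{constraint}. It maps continuously onto $\cM_\red$,
and $g_R$ is conjugate to $g$. It suffices to show that every non-empty open subset $U\subset\cN$ contains a pair with regular $g$.

For $(h,g)\in\cN$, write the polar decomposition as $h=kL^{1/2}$, where $k\in G$ and $L=h^\dagger h=e^{\ri Z}$ with $Z\in\cG$.
We stay in $\cN$ under the following two moves.
\begin{itemize}
\item[(a)] Replace $h$ by $hc$, where $c\in G^\C$ commutes with $g$. This does not change $hg^{-1}h^{-1}$.
\item[(b)] Replace $g$ by $zg$, where $z\in G$ commutes with $L$. This multiplies $hg^{-1}h^{-1}$ on the right by
$hz^{-1}h^{-1}=kz^{-1}k^{-1}\in G$.
\end{itemize}
Choose $(h,g)\in U$ for which the centralizer $\cZ:=\ker(\Ad_g-\id)\subset\cG$ has the smallest dimension.
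Take $W_1,W_2\in\cZ$ and put $W:=[W_1,W_2]\in\cZ$. We shall show that $W=0$.

Define $V\in\cG$ by $\langle V,X\rangle=\tr(\ri XL)$ for all $X\in\cG$. Since
$\langle[V,Z],X\rangle=\tr(\ri[Z,X]L)=0$, the element $V$ commutes with $Z$, and hence with $L$.
By (b), $(h,e^{sV}g)\in U$ for small $s$. By minimality and upper semicontinuity,
the kernel of $\Ad_{e^{sV}g}-\id$ has constant dimension for small $s$.
So $W_1$ extends to a smooth curve $W_1(s)$ in these kernels. Differentiating at $s=0$ gives
$[V,W_1]=(\id-\Ad_g)W_1'(0)$, which is orthogonal to $\cZ$. Therefore
\begin{equation}\label{vanish}
\tr(\ri WL)=\langle V,[W_1,W_2]\rangle=\langle[V,W_1],W_2\rangle=0 .
\end{equation}
By (a), $(he^{\ri tW},g)\in U$ for small real $t$. This pair has the same $\cZ$, so \eqref{vanish} also holds with $L$ replaced by
$e^{\ri tW}Le^{\ri tW}$. Differentiating at $t=0$, we find
\begin{equation}
0=\tr(\ri W\,L\,\ri W)=\tr\bigl((hW)^\dagger hW\bigr),
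\end{equation}
and thus $W=0$. Hence $\cZ$ is Abelian. It contains the Lie algebra of a maximal torus through $g$, so it equals that Lie algebra,
and $g$ is regular. This completes the proof of Theorem \ref{thm:main}. \qed

\begin{remark}
Our isomorphism is the same map as in \cite{F1}. By \eqref{slice}, $b_R=e^pb_+$ with $b_+=Qn^{-1}Q^{-1}$,
and $Q^{-1}b_+^{-1}Qb_+S_+=e$. These are the relations that define $(Q,p,S_+)$ in that paper,
so its formulas for the reduced Hamiltonians apply without change.
For $\mathrm{SL}(n,\C)$, equation \eqref{schur} is Schur's triangularization of the matrix $hg^{-1}h^{-1}$.
Its eigenvalues give the particle positions, and the unipotent factor of its triangular form is the spin variable.
\end{remark}

\section{Discussion}

The simplification comes from the identity \eqref{key} and the diffeomorphism \eqref{homog}.
The action formula of \cite[Lemma 4.1]{F1}, its group law and the equivariance of the moment map all follow from
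writing the action as $h\mapsto\eta h$. The gauge fixing and the analysis of the residual transformations are replaced by
the single factorization \eqref{opposite}. Lemma \ref{lem:unip} takes the place of the Baker--Campbell--Hausdorff recursion,
which is needed only if one wants the explicit expansion of the Hamiltonians.
In contrast to the route through Poisson reduction \cite{F3,F4}, there is no passage to an auxiliary action and no
Poisson bracket is computed. Section 4.2 has no counterpart in \cite{F1}, and the isomorphism does not depend on it.

Lemma \ref{lem:left} does not assume regularity. It presents the whole of $\cM_\red$ as the quotient of $\cN$ by the action
$(h,g)\mapsto(\eta hv^{-1},vgv^{-1})$ of $(\eta,v)\in G\times G$.
This may be a convenient starting point for studying the reduced flows at the walls of the alcove, which we have not attempted here.

\begin{thebibliography}{99}

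\bibitem{AM} A.Yu.~Alekseev and A.Z.~Malkin, \emph{Symplectic structures associated to Lie-Poisson groups},
Commun. Math. Phys. {\bf 162} (1994) 147--173; arXiv:hep-th/9303038.

\bibitem{DK} J.J.~Duistermaat and J.A.C.~Kolk, \emph{Lie Groups}, Springer, 2000.

\bibitem{F1} L.~Feh\'er, \emph{Poisson-Lie analogues of spin Sutherland models},
Nucl. Phys. B {\bf 949} (2019) 114807; arXiv:1809.01529.

\bibitem{F2} L.~Feh\'er, \emph{Reduction of a bi-Hamiltonian hierarchy on $T^*\mathrm{U}(n)$ to spin
Ruijsenaars--Sutherland models}, arXiv:1908.02467.

\bibitem{F3} L.~Feh\'er, \emph{Poisson reductions of master integrable systems on doubles of compact Lie groups},
arXiv:2208.03728.

\bibitem{F4} L.~Feh\'er, \emph{Poisson-Lie analogues of spin Sutherland models revisited}, arXiv:2402.02990.

\bibitem{FF} L.~Feh\'er and M.~Fairon, \emph{Integrable systems from Poisson reductions of generalized Hamiltonian
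torus actions}, arXiv:2507.12051.

\bibitem{FK} L.~Feh\'er and C.~Klim\v c\'\i k, \emph{Poisson-Lie generalization of the Kazhdan--Kostant--Sternberg
reduction}, Lett. Math. Phys. {\bf 87} (2009) 125--138; arXiv:0809.1509.

\bibitem{HL} B.C.~Hall and B.D.~Lewis, \emph{A unitary ``quantization commutes with reduction'' map for the adjoint
action of a compact Lie group}, arXiv:1709.08531.

\bibitem{He} S.~Helgason, \emph{Groups and Geometric Analysis}, Academic Press, 1984.

\bibitem{KKS} D.~Kazhdan, B.~Kostant and S.~Sternberg, \emph{Hamiltonian group actions and dynamical systems of
Calogero type}, Commun. Pure Appl. Math. {\bf 31} (1978) 481--507.

\bibitem{KN} G.~Kempf and L.~Ness, \emph{The length of vectors in representation spaces},
Lecture Notes in Math. {\bf 732}, Springer, 1979, pp.~233--243.

\bibitem{Kli} C.~Klim\v c\'\i k, \emph{On moment maps associated to a twisted Heisenberg double},
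Rev. Math. Phys. {\bf 18} (2006) 781--821; arXiv:math-ph/0602048.

\bibitem{Kn} A.W.~Knapp, \emph{Lie Groups Beyond an Introduction}, 2nd ed., Birkh\"auser, 2002.

\bibitem{La} S.~Lang, \emph{Algebraic groups over finite fields}, Amer. J. Math. {\bf 78} (1956) 555--563.

\bibitem{Lu} J.-H.~Lu, \emph{Momentum mappings and reduction of Poisson actions}, in: Symplectic Geometry, Groupoids,
and Integrable Systems, Springer, 1991, pp.~209--226.

\bibitem{MZ} G.~Ma and J.~Zhang, \emph{Stratified superintegrability of spin Calogero--Moser--Sutherland systems},
arXiv:2611.01002.

\bibitem{STS} M.A.~Semenov-Tian-Shansky, \emph{Dressing transformations and Poisson group actions},
Publ. RIMS {\bf 21} (1985) 1237--1260.

\bibitem{SL} R.~Sjamaar and E.~Lerman, \emph{Stratified symplectic spaces and reduction},
Ann. of Math. {\bf 134} (1991) 375--422.

\end{thebibliography}

\end{document}
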